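\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\tz}{\tilde{\zeta}}
\newcommand{\tb}{\tilde{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
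\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\disc}{disc}

\title[A zeta element for the Eisenstein rank]{A zeta element for the rank of Mazur's Eisenstein Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F33; Secondary 11F25, 11F50}

\begin{document}

\begin{abstract}
Let $r$ be the rank of the $p$-adic Eisenstein Hecke algebra of weight $2$ and prime level $N$, where $p\geq 5$ divides $N-1$. A zeta element made from Dirichlet $L$-values is known to detect the cases $r=2$ and $r=3$, and to fail beyond them. We construct a polynomial, with coefficients given by closed formulas in discrete logarithms and class numbers, whose order of vanishing modulo $p$ equals $r-1$ for all $N$ and $p$. It also gives a presentation of the Hecke algebra, and hence its Newton polygon. The main step is a formula for a generator of the inverse of the Eisenstein ideal. As an application, we compute the first spoiler coefficient of Lang, M\"uller and Palvannan, and we extend their theorem on Galois orbits in level $N^2$ to a necessary and sufficient criterion.
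\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $N$ and $p\geq 5$ be primes with $p \mid N-1$. Mazur proved that the Eisenstein series of weight $2$ and level $\Gamma_0(N)$ is congruent modulo $p$ to a cusp form. He asked for a description of the rank and the Newton polygon of the $\Z_p$-algebra $\TT(N)$ that records such congruences \cite[p.~140]{Mazur}. We write $r$ for the rank of $\TT(N)$, so that its cuspidal quotient $\TT^0(N)$ has rank $r-1$.

The first two cases are governed by Dirichlet $L$-values at $-1$. Fix a primitive root $g$ modulo $N$, and let $\log d\in\{0,\dots,N-2\}$ be the discrete logarithm of $d$ to the base $g$. With $B_2$ the second Bernoulli polynomial, put
\[
\zeta \coloneqq -\frac N2\sum_{d=1}^{N-1}B_2(d/N)[d]=\sum_{k=0}^{N-2} b_k([g]-1)^k\in\Z_p[(\Z/N\Z)^\times].
\]
Let $\ord(\bar\zeta)$ be the order of $\zeta \bmod p$ with respect to the augmentation ideal. Merel \cite{Merel} showed that $r=2$ exactly when $\ord(\bar\zeta)=1$, and Lecouturier \cite{Lecouturier} showed that $r=3$ exactly when $\ord(\bar\zeta)=2$. The pattern stops there \cite[Table 1]{WWE}. Lang, M\"uller and Palvannan \cite{LMP} reproved both criteria by working in level $N^2$, and traced the failure to what they call spoiler coefficients, whose computation they leave open. Wake and Wang-Erickson, who characterized $r$ by Massey products, had asked whether some other zeta element $\tz$ has order of vanishing $r-1$ in every case \cite[\S 1.5]{WWE}.

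We construct such an element. Since $2N-4\equiv 2 \bmod 4$ is a sum of three squares, we may fix
\[
v=(2,v_1,v_2,v_3)\in\Z^4\quad\text{with}\quad |v|^2=2N.
\]
Let $\chi_4$ be the nontrivial Dirichlet character modulo $4$. For $d\in\Z$ and $m=(m_0,\dots,m_3)\in\Z^4$, write $w=m+2dv/N$. Define a Hecke operator
\begin{equation}\label{eq:Ad}
A_d\coloneqq\sum_{e\in\{1,4\}}\frac1{e^2}\sum_{\substack{m\in\Z^4,\ |w|^2<e\\ |m|^2\equiv e \bmod 8}}\chi_4(m_0)\,(v\cdot w)\,T_{N(e-|w|^2)/8},
\end{equation}
where terms with $m_0$ even are omitted. There are at most $17$ terms, and each index is an integer between $1$ and $N/2$. Set
\begin{gather}
\theta\coloneqq\frac{2}{N-1}\sum_{d=1}^{N-1}\log(d)\,A_d,\label{eq:theta}\\
\tz(X)=\sum_{k\geq 0}\tb_kX^k\coloneqq\frac{N^2-1}{12}\exp\Bigl(-\sum_{k\geq1}\tr(\theta^k)\frac{X^k}{k}\Bigr),\label{eq:tz}
\end{gather}
where the traces are taken on $S_2(\Gamma_0(N);\Q)$.

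No modular forms are needed to evaluate these traces. One expands $\theta^k$ by the rule $T_aT_b=\sum_{c\mid(a,b)}c\,T_{ab/c^2}$ and applies Eichler's formula \cite[Proposition 1.9]{Gross}:
\begin{equation}\label{eq:eichler}
\tr(T_n)=\sum_{a\in\Z,\ a^2\leq 4n}H_N(4n-a^2)-\sum_{c\mid n}c\qquad(N\nmid n).
\end{equation}
Here $H_N(0)=(N-1)/24$. For $D>0$, the number $H_N(D)$ is the sum of $\bigl(1-(\frac{\disc O}{N})\bigr)h(O)/|O^\times|$ over the quadratic orders $O$ that contain the order of discriminant $-D$ and are maximal at $N$.

\begin{theoremA}\label{thmA:rank}
The series $\tz$ is a polynomial with coefficients in $\Z[1/6]$. For every prime $p\geq5$ dividing $N-1$, there are isomorphisms
\[
\TT(N)\cong\Z_p\lb X\rb/(X\tz),\qquad \TT^0(N)\cong\Z_p\lb X\rb/(\tz)
\]
under which $X$ generates the Eisenstein ideal. In particular,
\[
r-1=\min\{k : \tb_k\not\equiv0\bmod p\},
\]
and the Newton polygon of $\TT^0(N)$ is the part of negative slope of the $p$-adic Newton polygon of $\tz$.
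\end{theoremA}

Thus the $k$ numbers $\tr(\theta),\dots,\tr(\theta^k)$ decide whether $r-1>k$, however large $N$ may be. For example, if $p^2\nmid N-1$ and $k<p$, then Newton's identities show that $r-1>k$ if and only if these $k$ numbers are $p$-integral. In the first case beyond Merel and Lecouturier, where $r\geq4$, we find that $r=4$ if and only if
\[
\tb_3=-\frac{N^2-1}{72}\bigl(\tr(\theta)^3-3\tr(\theta)\tr(\theta^2)+2\tr(\theta^3)\bigr)\not\equiv0\bmod p.
\]

The next theorem compares $\tz$ with $\zeta$. Let $c_{1,1}\in\Z_p$ be the first potential spoiler coefficient of \cite{LMP}, taken with respect to the generator in Theorem~\ref{thmA:rank}. Its definition is recalled in \S\ref{subsec:LMP}.

\begin{theoremA}\label{thmA:comparison}
We have $b_1\equiv\tb_1\bmod p$. If $r\geq3$, then $b_2\equiv\tb_2\bmod p$. If $r\geq4$, then
\[
c_{1,1}\equiv4(b_3-\tb_3)\bmod p.
\]
\end{theoremA}

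The first two assertions identify the cases $r=2,3$ of Theorem~\ref{thmA:rank} with the criteria of Merel and Lecouturier. The third has consequences in level $N^2$. Write $p^s$ for the $p$-part of $N-1$. For $1\leq t\leq s$, let $\mathcal F_t$ be the set of normalized cuspidal newforms of weight $2$ and level $\Gamma_0(N^2)$ over $\overline{\Q}_p$ that are Eisenstein modulo $p$, and whose Galois representation has image of order $p^t$ on inertia at $N$. Galois orbits are always taken over $\Q_p$.

\begin{theoremA}\label{thmA:orbit}
Suppose that $r\geq4$, and let $1\leq t\leq s$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $b_3\not\equiv\tb_3\bmod p$.
\item The set $\mathcal F_t$ is a single Galois orbit, and the Hecke eigenvalues of each $f\in\mathcal F_t$ generate the ring of integers of $\Q_p(f)$ over $\Z_p$.
\end{enumerate}
In that case $\Q_p(f)/\Q_p$ is totally ramified of degree $\frac12(p-1)p^{t-1}(r-2)$.
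\end{theoremA}

Theorem C of \cite{LMP} reaches this description of the orbits and Hecke fields when exactly one of $\ord(\bar\zeta)$ and $r-1$ equals $3$. That is the special case of (i) in which $p$ divides one of $b_3$ and $\tb_3$. Our last theorem is a version that applies in all ranks.

\begin{theoremA}\label{thmA:allorbits}
Let $\chi$ be a Dirichlet character modulo $N$ of order $p^t>1$. Put $\varpi=\chi(g)-1$, and normalize the valuation of $\Z_p[\chi]$ by $\val(\varpi)=1$. If $\mathcal F_t$ consists of $n$ Galois orbits, then $n\leq r-2$ and
\[
L(-1,\chi)\equiv\tb_{n+1}\varpi^{n+1}\bmod\varpi^{n+2}.
\]
In particular, if $\val L(-1,\chi)\neq r-1$, then $n\leq\min\{\val L(-1,\chi),r-1\}-2$.
\end{theoremA}

\subsection{Summary of proof techniques}
The characteristic polynomial of $T_\ell-\ell-1$ carries information about $r$, but it has two defects. It can vanish modulo $p$ because of forms that are not Eisenstein, and its relevant coefficients involve determinants of size about $N/12$. Both defects disappear if an operator that vanishes along the Eisenstein ideal is replaced by one that has a pole there.

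\subsubsection{The inverse of the Eisenstein ideal}
We prove that $\theta$ is integral at every non-Eisenstein maximal ideal of the cuspidal Hecke algebra, and that at the Eisenstein maximal ideal it is the reciprocal of a generator of the Eisenstein ideal. Hence $r-1$ is the number of nonintegral eigenvalues of $\theta$, and it can be read from the first coefficients of $\det(1-X\theta)$.

\subsubsection{Principal parts}
The principal part at $\infty$ of a modular function defines a Hecke operator, by replacing $q^{-n}$ with $T_n$. Up to a factor of $6$, the $A_d$ arise in this way from conjugate functions $h_d$ on $X_1(N)$ whose sum is $-1$. Modulo $N-1$, the group $\Gamma_0(N)$ therefore changes $\sum_d\log(d)h_d$ only by constants. Since $T_\ell-\ell-1$ kills constants, it carries this function to one on $X_0(N)$, to which the residue theorem applies. This yields both properties of $\theta$.

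\subsection{Two examples}
Take $N=11$, $g=2$ and $v=(2,3,3,0)$. Then $A_{N-d}=A_d$, and
\[
(2A_1,\dots,2A_5)=(T_3,\ 0,\ 5T_1-T_3,\ T_2-5T_1,\ -T_2).
\]
So $5\theta=5T_1-2T_2-3T_3$, which acts by $12$ on $q-2q^2-q^3+\cdots$. We get $\tz=10-24X$. For $p=5$ this gives $r=2$, and $\tb_1\equiv 1\equiv b_1\bmod 5$.

Take $N=31$, $g=3$ and $v=(2,7,3,0)$. Then
\[
30\theta=-27T_1-34T_2+34T_3+16T_4-15T_5-3T_6+2T_7+16T_8-21T_9-3T_{11}.
\]
The eigenvalues of $\theta$ are $-(55\pm32\sqrt5)/10$, so $\tz=80+880X-1676X^2$. For $p=5$ this gives $r=3$, and $\tb_2\equiv4\equiv b_2\bmod 5$.

\subsection{Comparison with earlier work}
The function $\sum_d\log(d)h_d$ is modelled on the Shimura covering $X_1(N)\to X_0(N)$, whose Eisenstein property is due to Mazur \cite[\S II.11]{Mazur}. Harris and Venkatesh \cite{HV} attach to this covering a class in coherent cohomology modulo $p^s$. Darmon, Harris, Rotger and Venkatesh \cite[\S4]{DHRV} interpret that class as a higher Eisenstein element in the sense of Lecouturier, and Proposition~\ref{prop:congruence} should be seen as an explicit form of their Hecke relation. What we add is the formula \eqref{eq:Ad}, and the use of a characteristic zero lift, divided by $N-1$, as an operator that can be iterated. Obtaining relations among Fourier coefficients from the residue theorem goes back to Siegel \cite{Siegel}.

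Lecouturier \cite{Lecouturier} constructs the first few higher Eisenstein elements one at a time. His work with Wang \cite{LW} describes a further one through $K_2$ of a cyclotomic field, which bears on the case $r=4$. Iterating $\theta$ gives all of the cuspidal ones; see Proposition~\ref{prop:higher}. The results of Calegari--Emerton \cite{CE} and Wake--Wang-Erickson \cite{WWE} describe $r$ in general, but in terms of Galois deformations. The proof of Theorem~\ref{thmA:rank} uses no Galois representations. It also reproves Mazur's theorem that the Eisenstein ideal is principal for $p\geq 5$.

There are limits to what we obtain. The element $\tz$ depends on $g$ and $v$, and we know no interpolation property for it. Some departure from the shape of $\zeta$ is unavoidable: a finite order of vanishing in $\F_p[(\Z/N\Z)^\times]$ is less than $p^s$, whereas $r-1=p^s=5$ for $N=3671$ \cite[Table 1]{WWE}. We do not claim that our formulas are faster than a computation with modular symbols. Finally, we do not determine the spoiler coefficients beyond $c_{1,1}$.

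\subsection{Leitfaden}
Section~\ref{sec:functions} constructs the functions $h_d$. Section~\ref{sec:inverse} proves Theorem~\ref{thmA:rank}, working only in level $N$. Section~\ref{sec:comparison} proves Theorems~\ref{thmA:comparison}, \ref{thmA:orbit} and~\ref{thmA:allorbits}. It relies on the description of the Hecke algebra of level $N^2$ in \cite{LMP}, and through it on the freeness theorem of Lang, Pollack and Wake \cite{LPW}.

\subsection{Notation}
The symbols $N,p,s,r,g,v$ and $\log$ keep the meanings above. The letter $\ell$ denotes a prime different from $N$, and $\eta_\ell\coloneqq T_\ell-\ell-1$. We write $q=e^{2\pi i\tau}$, and $a_n(h)$ for the coefficient of $q^n$ in the expansion of $h$ at $\infty$. For a $\Z[1/6]$-algebra $R$, let $M_2(R)$ be the base change to $R$ of the module of weight $2$ forms on $\Gamma_0(N)$ with all $a_n$ in $\Z[1/6]$, and let $S_2(R)$ be the submodule of cusp forms. The normalized Eisenstein series $E\in M_2(\Z[1/6])$ has $a_0(E)=(N-1)/24$ and $\eta_\ell E=0$. We put $\OK=\Z[1/6,e^{2\pi i/N}]\subset\mathbb C$.

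\section{Modular functions with constant trace}\label{sec:functions}
In \S\ref{subsec:jacobi} we write down a weak Jacobi form of weight $-1$ and index $N$. In \S\ref{subsec:torsion} we differentiate its translates by $N$-torsion points to obtain the functions $h_d$. Symmetric sums of theta quotients are a standard source of weak Jacobi forms (see for instance \cite{Gritsenko}), and specialization at torsion points is treated in \cite[\S1]{EZ}.

\subsection{A weak Jacobi form}\label{subsec:jacobi}
Put $y=e^{2\pi iz}$. For a function $\phi(\tau,z)$, let $D\phi(\tau)=\frac1{2\pi i}\frac{\partial\phi}{\partial z}(\tau,0)$. Jacobi's theta functions are
\begin{align*}
\vartheta_1&=\sum_{m\text{ odd}}\chi_4(m)q^{m^2/8}y^{m/2},&
\vartheta_2&=\sum_{m\text{ odd}}q^{m^2/8}y^{m/2},\\
\vartheta_3&=\sum_{m\text{ even}}q^{m^2/8}y^{m/2},&
\vartheta_4&=\sum_{m\text{ even}}(-1)^{m/2}q^{m^2/8}y^{m/2}.
\end{align*}
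By the triple product formula, $D\vartheta_1=q^{1/8}\prod_{n\geq1}(1-q^n)^3$, and $\vartheta_j(\tau,0)$ has no zeros for $j=2,3,4$. Set $\alpha=\vartheta_1/D\vartheta_1$ and $\beta_j=\vartheta_j(\tau,z)/\vartheta_j(\tau,0)$, and define
\[
\psi(\tau,z)\coloneqq\frac16\,\alpha(\tau,2z)\sum_{j=2}^4\ \prod_{i=1}^3\beta_j(\tau,v_iz).
\]

\begin{lemma}\label{lem:psi}
The function $\psi$ is holomorphic, $D\psi=1$, and for $\lambda,\mu\in\Z$ we have
\begin{gather*}
\psi(\tau+1,z)=\psi(\tau,z),\qquad
\psi(-1/\tau,z/\tau)=\tau^{-1}e^{2\pi iNz^2/\tau}\psi(\tau,z),\\
\psi(\tau,z+\lambda\tau+\mu)=q^{-N\lambda^2}y^{-2N\lambda}\psi(\tau,z).
\end{gather*}
Moreover,
\[
\psi=\sum_{k\geq0}\sum_{l\in\Z}C(4Nk-l^2,l)\,q^ky^l,
\]
where $C(n,l)\in\Z[1/6]$ depends on $l$ only modulo $2N$, and vanishes unless $n\geq-N^2$ and $n+l^2\in4N\Z_{\geq 0}$.
\end{lemma}

\begin{proof}
We have $\alpha(\tau,0)=0$, $D\alpha=1$ and $\beta_j(\tau,0)=1$, so $D\psi=1$. The classical transformation laws take the following form. The substitution $\tau\mapsto\tau+1$ fixes $\alpha$ and $\beta_2$, and it exchanges $\beta_3$ and $\beta_4$. The substitution $(\tau,z)\mapsto(-1/\tau,z/\tau)$ sends $\alpha$ to $\tau^{-1}e^{\pi iz^2/\tau}\alpha$ and $\beta_j$ to $e^{\pi iz^2/\tau}\beta_{6-j}$. The substitution $z\mapsto z+\lambda\tau+\mu$ multiplies each of the four functions by $\epsilon(\lambda,\mu)q^{-\lambda^2/2}y^{-\lambda}$, for a homomorphism $\epsilon\colon\Z^2\to\{\pm1\}$ that depends on the function. The laws for $\psi$ follow from $|v|^2=2N$. The signs cancel because $2$ and $v_1+v_2+v_3$ are even.

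Each of $\alpha$ and the $\beta_j$ is a power series in $q^{1/2}$ over $\Z[1/2][y^{\pm1/2}]$, and periodicity forces the exponents in $\psi$ to be integers. By the last law, the coefficient of $q^ky^l$ is unchanged under $(k,l)\mapsto(k+\lambda l+N\lambda^2,l+2N\lambda)$. It therefore depends only on $4Nk-l^2$ and $l\bmod 2N$. This defines $C$, which we extend by zero. Taking a representative with $|l|\leq N$ gives the bound $n\geq-N^2$.
\end{proof}

\subsection{Specialization at torsion points}\label{subsec:torsion}
For $(\lambda,\mu)\in\Q^2$, put
\[
\psi_{(\lambda,\mu)}(\tau,z)=e^{2\pi iN(\lambda^2\tau+2\lambda z+\lambda\mu)}\,\psi(\tau,z+\lambda\tau+\mu).
\]
Lemma~\ref{lem:psi} gives $\psi_{(\lambda,\mu)}(\tau+1,z)=\psi_{(\lambda,\lambda+\mu)}(\tau,z)$ and
\[
\psi_{(\lambda,\mu)}(-1/\tau,z/\tau)=\tau^{-1}e^{2\pi iNz^2/\tau}\psi_{(\mu,-\lambda)}(\tau,z).
\]
Differentiating at $z=0$ proves the following identity for the two standard generators of $\SL_2(\Z)$, and hence for all $\gamma\in\SL_2(\Z)$:
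\begin{equation}\label{eq:transform}
D\psi_{(\lambda,\mu)}(\gamma\tau)=D\psi_{(\lambda,\mu)\gamma}(\tau).
\end{equation}
For $d\in\Z$, define
\[
h_d(\tau)\coloneqq D\psi_{(d/N,0)}(N\tau).
\]
For a Laurent series $h$ in $q$, let $T(h)\coloneqq\sum_{n\geq1}a_{-n}(h)T_n$.

\begin{proposition}\label{prop:hd}
The function $h_d$ is holomorphic on the upper half-plane and depends only on $d\bmod N$. It has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma\in\Gamma_0(N)$ has upper left entry $a$, then $h_d\circ\gamma=h_{ad}$.
\item The $q$-expansion of $h_d$ lies in $\Z[1/6](\!(q)\!)$, and $h_d$ is regular at the cusp $0$, with value in $\OK$.
\item $\sum_{d=1}^{N-1}h_d=-1$.
\item $6\,T(h_d)=A_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operation that produces $h_d$ from $\psi$ acts on monomials by
\begin{equation}\label{eq:monomial}
q^ky^l\longmapsto(l+2d)\,q^{Nk+ld+d^2}.
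\end{equation}
With $u=l+2d$ and $n=Nk+ld+d^2$, we have $4Nk-l^2=4n-u^2$. Hence
\begin{equation}\label{eq:anhd}
a_n(h_d)=\sum_{u\in\Z}u\,C(4n-u^2,u-2d).
\end{equation}
This is a finite sum, it vanishes for $4n<-N^2$, and it depends only on $d\bmod N$. By \eqref{eq:transform},
\[
h_d(-1/N\tau)=D\psi_{(0,-d/N)}(\tau)=\sum_{k\geq0}\sum_l l\,C(4Nk-l^2,l)\,e^{-2\pi idl/N}q^k.
\]
This proves (ii).

For (i), write $\gamma=\bigl(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\bigr)$. Then $N\cdot\gamma\tau=\gamma'(N\tau)$ with $\gamma'=\bigl(\begin{smallmatrix}a&Nb\\c/N&a'\end{smallmatrix}\bigr)\in\SL_2(\Z)$. We have $(d/N,0)\gamma'=(ad/N,bd)$, and $\psi_{(ad/N,bd)}=\psi_{(ad/N,0)}$ because $bd$ is an integer. Now apply \eqref{eq:transform}.

For (iii), sum \eqref{eq:anhd} over all $d\bmod N$. The result is
\[
\sum_{u\in\Z}u\sum_{\substack{l\bmod 2N\\ l\equiv u\bmod 2}}C(4n-u^2,l).
\]
The inner sum is an even function of $u$, so the total is zero. Since $h_0=1$, we obtain (iii).

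For (iv), let $\Sigma_e=\sum\chi_4(m_0)q^{|m|^2/8}y^{v\cdot m/2}$, summed over $m\in\Z^4$ with $|m|^2\equiv e\bmod8$. Suppose that $m_0$ is odd. Then $|m|^2\equiv4\bmod 8$ exactly when $m_1,m_2,m_3$ are all odd. Likewise $|m|^2\equiv1$ or $5\bmod 8$ exactly when they are all even, according as $(m_1+m_2+m_3)/2$ is even or odd. Therefore
\[
6\psi=\frac{\Sigma_4}{D\vartheta_1\cdot\vartheta_2(\tau,0)^3}+\frac{\Sigma_1+\Sigma_5}{D\vartheta_1\cdot\vartheta_3(\tau,0)^3}+\frac{\Sigma_1-\Sigma_5}{D\vartheta_1\cdot\vartheta_4(\tau,0)^3}.
\]
The reciprocal of the first denominator is $\frac18q^{-1/2}$ plus positive powers of $q$. For each of the other two, it is $q^{-1/8}$ plus positive powers of $q$. The operation \eqref{eq:monomial} sends $q^{|m|^2/8}y^{v\cdot m/2}$ to $\frac12(v\cdot w)q^{N|w|^2/8}$, where $w=m+2dv/N$. This exponent is nonnegative. So the principal part of $6h_d$ comes entirely from $\frac18q^{-1/2}\Sigma_4+2q^{-1/8}\Sigma_1$, and it gives \eqref{eq:Ad}.
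\end{proof}

\section{Inverting the Eisenstein ideal}\label{sec:inverse}
After recalling three facts about the Hecke algebra in \S\ref{subsec:hecke}, we prove the key congruence in \S\ref{subsec:residue}. Theorem~\ref{thmA:rank} follows in \S\ref{subsec:proofA}, and the higher Eisenstein elements are treated in \S\ref{subsec:higher}.

\subsection{The Hecke algebra in prime level}\label{subsec:hecke}
Let $\HH$ be the $\Z_p$-algebra generated by all Hecke operators on $M_2(\Z_p)$, and let $\HH^0$ be its image in the endomorphisms of $S_2(\Z_p)$. We use the following standard consequences of \cite[\S\S II.5, II.9]{Mazur}.
\begin{enumerate}[label=(H\arabic*)]
\item The pairing $\HH\times M_2(\Z_p)\to\Z_p$, $(T,f)\mapsto a_1(Tf)$, is perfect.
\item Exactly one maximal ideal $\m$ of $\HH$ contains every $\eta_\ell$. The ring $\TT(N)=\HH_\m$ is generated over $\Z_p$ by the $\eta_\ell$.
\item The quotient of $\TT^0(N)=\HH^0_\m$ by the ideal generated by the $\eta_\ell$ is $\Z/p^s\Z$.
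\end{enumerate}
For (H1) and (H2) in this form, see \cite[Corollary 2.3, Lemma 2.4]{LMP}. Given (H2), statement (H3) is \cite[Proposition II.9.7]{Mazur}.

\subsection{The residue pairing}\label{subsec:residue}
Let $\RR$ be the ring of $\Gamma_1(N)$-invariant holomorphic functions $h$ on the upper half-plane with the following property: for every $\gamma\in\Gamma_0(N)$, the function $h\circ\gamma$ has $q$-expansion in $\OK(\!(q)\!)$ and is regular at the cusp $0$, with value in $\OK$. By Proposition~\ref{prop:hd}, each $h_d$ lies in $\RR$. For $h\in\RR$ and $f\in M_2(\Z[1/6])$, set
\[
\langle h,f\rangle\coloneqq a_0(hf)-h(0)a_0(f)\in\OK,
\]
where $h(0)$ is the value at the cusp $0$.

\begin{lemma}\label{lem:residue}
Let $h\in\RR$ satisfy $h\circ\gamma\equiv h\bmod(N-1)\RR$ for all $\gamma\in\Gamma_0(N)$. Then $\langle h,f\rangle\in(N-1)\OK$.
\end{lemma}

\begin{proof}
Put $h'=-\sum_\gamma(h\,h_1)\circ\gamma$, where $\gamma$ runs over $\Gamma_1(N)\backslash\Gamma_0(N)$. This function is $\Gamma_0(N)$-invariant. By Proposition~\ref{prop:hd}(i) and (iii),
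\[
h'\equiv-h\sum_{a=1}^{N-1}h_a=h\bmod(N-1)\RR.
\]
The differential $f\,dq/q$ on $X_0(N)$ has at most simple poles at the two cusps and no other poles. So $(h'-h'(0))f\,dq/q$ is regular away from $\infty$. Its residue at $\infty$, which is $\langle h',f\rangle$, must vanish.
\end{proof}

Define
\[
L\coloneqq\sum_{d=1}^{N-1}\log(d)h_d\in\RR,\qquad S\coloneqq T(L).
\]
By Proposition~\ref{prop:hd}(iv), we have $\theta=12S/(N-1)$.

\begin{proposition}\label{prop:congruence}
For every $\ell\neq N$ and every $f\in M_2(\Z[1/6])$,
\[
a_1(S\eta_\ell f)+(\ell-1)\log(\ell)\,a_0(f)\in(N-1)\Z[1/6].
\]
\end{proposition}

\begin{proof}
All congruences in this proof are modulo $N-1$, in $\RR$ or in $\OK$. If $\gamma\in\Gamma_0(N)$ has upper left entry $a$, then Proposition~\ref{prop:hd} gives
\begin{equation}\label{eq:Lgamma}
L\circ\gamma\equiv\sum_{d=1}^{N-1}\bigl(\log(ad)-\log a\bigr)h_{ad}=L+\log a.
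\end{equation}

Choose $\sigma\in\Gamma_0(N)$ with lower right entry $\ell$. The Hecke correspondence at $\ell$ acts on $\Gamma_1(N)$-invariant functions by
\[
(\mathcal Th)(\tau)=\sum_{j=0}^{\ell-1}h\Bigl(\frac{\tau+j}\ell\Bigr)+(h\circ\sigma)(\ell\tau),
\]
and it commutes with the action of $\Gamma_0(N)$ \cite[\S5.2]{DS}. For $0<j<\ell$, the cusp $j/\ell$ is the image of $0$ under a matrix in $\Gamma_0(N)$ with right column $(j,\ell)$. This matrix lies in $\Gamma_1(N)\sigma$. Hence, for $h\in\RR$,
\begin{equation}\label{eq:Th}
\begin{gathered}
\mathcal Th=\ell\sum_na_{\ell n}(h)q^n+\sum_na_n(h\circ\sigma)q^{\ell n},\\
(\mathcal Th)(0)=h(0)+\ell\,(h\circ\sigma)(0).
\end{gathered}
\end{equation}
In particular, $\mathcal T$ preserves $\RR$.

Now take $h=\mathcal TL-(\ell+1)L$. Since $\mathcal T-\ell-1$ kills constants, \eqref{eq:Lgamma} shows that $h$ satisfies the hypothesis of Lemma~\ref{lem:residue}. Thus $\langle h,f\rangle\equiv0$.

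We compute the same pairing from \eqref{eq:Th}. By \eqref{eq:Lgamma}, $L\circ\sigma\equiv L-\log\ell$. It follows that $h(0)\equiv-\ell\log\ell$ and that
\begin{align*}
a_0(\mathcal TL\cdot f)&\equiv\sum_{n\geq0}a_{-n}(L)\bigl(\ell a_{n/\ell}(f)+a_{\ell n}(f)\bigr)-\log(\ell)a_0(f)\\
&=a_0(L\cdot T_\ell f)-\log(\ell)a_0(f),
\end{align*}
where $a_{n/\ell}(f)=0$ if $\ell\nmid n$. As $a_0(\eta_\ell f)=0$, we have
\[
a_0(L\cdot\eta_\ell f)=\sum_{n\geq1}a_{-n}(L)a_n(\eta_\ell f)=a_1(S\eta_\ell f).
\]
Therefore $\langle h,f\rangle\equiv a_1(S\eta_\ell f)+(\ell-1)\log(\ell)a_0(f)$. The right side is rational, and $(N-1)\OK\cap\Q=(N-1)\Z[1/6]$.
\end{proof}

\begin{corollary}\label{cor:xi}
For every $\ell\neq N$ there is an element $\xi_\ell\in\HH$ that acts on cusp forms as $\theta\eta_\ell$, and on $E$ as $\frac{\ell-1}2\log\ell$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:congruence} and (H1), there is $\xi_\ell\in\HH$ such that
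\[
a_1(\xi_\ell f)=\frac{12}{N-1}\bigl(a_1(S\eta_\ell f)+(\ell-1)\log(\ell)a_0(f)\bigr)
\]
for all $f\in M_2(\Z_p)$. If $f$ is a cusp form, applying this to each $T_nf$ gives $\xi_\ell f=\theta\eta_\ell f$. Taking $f=E$ gives the eigenvalue on $E$.
\end{proof}

\subsection{The rank formula}\label{subsec:proofA}
By Dirichlet's theorem there is a prime $\ell_0$ with $\ell_0\equiv g\bmod N$ and $\ell_0\not\equiv1\bmod p$. The eigenvalue of $\xi_{\ell_0}$ on $E$ is then a $p$-adic unit, so $\xi_{\ell_0}$ is a unit in the local ring $\TT(N)$. Define
\[
x\coloneqq\eta_{\ell_0}/\xi_{\ell_0}\in\TT(N).
\]

\begin{theorem}\label{thm:inverse}
View $\theta$ as an element of $\HH^0[1/p]=\prod_\n\HH^0_\n[1/p]$, where $\n$ runs over the maximal ideals of $\HH^0$.
\begin{enumerate}[label=(\roman*)]
\item If $\n\neq\m$, then the component of $\theta$ at $\n$ lies in $\HH^0_\n$.
\item The component of $\theta$ at $\m$ is $x^{-1}$.
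\item We have $\eta_\ell=\xi_\ell x$ in $\TT(N)$ for all $\ell\neq N$. In particular, $x$ generates the Eisenstein ideal of $\TT(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\n\neq\m$, then some $\eta_\ell$ is a unit in $\HH^0_\n$ by (H2), and there $\theta=\xi_\ell\eta_\ell^{-1}$. This proves (i). Part (ii) is the identity $\theta\eta_{\ell_0}=\xi_{\ell_0}$. The identity in (iii) holds on $S_2(\Z_p)_\m$ by (ii), and both sides kill $E$. Since $\TT(N)$ acts faithfully on $M_2(\Z_p)_\m$, part (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA:rank}]
By (H2) and Theorem~\ref{thm:inverse}(iii), $\TT(N)/(x)=\Z_p$. So $x$ generates $\TT(N)$ as a $\Z_p$-algebra. Let $P(X)$ be the characteristic polynomial of $x$ on $S_2(\Z_p)_\m$. It is distinguished of degree $r-1$. The Cayley--Hamilton theorem and a comparison of ranks give
\[
\TT(N)\cong\Z_p[X]/(XP),\qquad\TT^0(N)\cong\Z_p[X]/(P).
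\]
By (H3), $P(0)$ has valuation $s$. Hence
\[
\kappa\coloneqq\frac{N^2-1}{12\,P(0)}\in\Z_p^\times.
\]

Definition \eqref{eq:tz} says that $\tz=\frac{N^2-1}{12}\det(1-X\theta\mid S_2(\Q))$, which lies in $\Q[X]$. We factor the determinant over the maximal ideals of $\HH^0$. By Theorem~\ref{thm:inverse}(ii), the factor at $\m$ is $P(X)/P(0)$. By Theorem~\ref{thm:inverse}(i), the product $U(X)$ of the remaining factors has integral coefficients. Thus
\begin{equation}\label{eq:factorization}
\tz(X)=\kappa\,P(X)\,U(X),\qquad U\in1+X\Z_p[X].
\end{equation}
This is the Weierstrass factorization of $\tz$ in $\Z_p\lb X\rb$. The two presentations, the formula for $r-1$ and the statement about Newton polygons follow from it.

Finally, \eqref{eq:factorization} shows that $\tz$ is integral at every prime $p\geq5$ dividing $N-1$. At the other primes not dividing $6$, the operator $\theta$ is itself integral. So $\tz\in\Z[1/6][X]$.
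\end{proof}

\subsection{Higher Eisenstein elements}\label{subsec:higher}
The following result is not needed later. The relations in it are those that define Lecouturier's higher Eisenstein elements \cite{Lecouturier}. Put
\[
Q_k\coloneqq\sum_{j=0}^k\tb_j\,\theta^{k+1-j}\in\HH^0[1/p].
\]

\begin{proposition}\label{prop:higher}
Each $Q_k$ lies in $\HH^0$. Let $M$ be an $\HH^0$-module, and suppose that $M_\m$ is freely generated over $\TT^0(N)$ by the image of $\gamma\in M$. Then the classes $e_k=Q_k\gamma\in M/pM$, for $0\leq k\leq r-2$, form a basis of $(M/pM)_\m$. With $e_{-1}=0$, they satisfy
\[
\eta_\ell e_k\equiv\tfrac{\ell-1}2\log(\ell)\,e_{k-1}\bmod\F_pe_0+\dots+\F_pe_{k-2}.
\]
\end{proposition}

\begin{proof}
At $\n\neq\m$ the element $\theta$ is integral. So $Q_k$ is integral there, and it is divisible by $p$ when $k\leq r-2$. At $\m$ we have $P(x)=0$, and
\[
\sum_{k\geq0}Q_kX^k=\frac{\tz(X)}{x-X}=-\kappa\,U(X)\frac{P(X)-P(x)}{X-x}\in\TT^0(N)[X].
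\]
For $k\leq r-2$, this shows that $Q_k\equiv-\kappa x^{r-2-k}\bmod(p,x^{r-1-k})$. Hence the $e_k$ form a basis. Moreover $xQ_k=Q_{k-1}+\tb_k$, with $Q_{-1}=0$, so $xe_k=e_{k-1}$. The last assertion follows from $\eta_\ell=\xi_\ell x$ and $\xi_\ell\equiv\frac{\ell-1}2\log\ell\bmod x$.
\end{proof}

For example, one may take $M=H_1(X_0(N),\Z_p)^+$ and $\gamma=\eta_{\ell_0}\{0,\infty\}$, by \cite[Theorem II.18.10]{Mazur}.

\section{Comparing the two zeta elements}\label{sec:comparison}
We recall what we need from \cite{LMP} in \S\ref{subsec:LMP}, and locate $\tz$ in that description in \S\ref{subsec:locate}. In \S\ref{subsec:deduce} we deduce the remaining theorems. The device of factoring $H(X,\pi)$ by means of newforms is taken from \cite[\S6]{LMP}. The additional input here is that we know the leading coefficients exactly, and not only up to units.

\subsection{The Hecke algebra in prime-square level}\label{subsec:LMP}
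Let $\Delta$ be the quotient of $(\Z/N\Z)^\times$ of order $p^s$, let $\delta\in\Delta$ be the image of $g$, and choose $u\in\Z$ with $2u\equiv-1\bmod p^s$. Let $\Z_p[\Delta]^+$ be the subring of $\Z_p[\Delta]$ generated by $Y=[\delta]+[\delta^{-1}]-2$. Let $\TT$ be the $p$-adic Hecke algebra of weight $2$ and level $\Gamma_0(N^2)$, localized at the maximal ideal generated by $p$, $T_N$ and the $\eta_\ell$. It is generated by the $T_\ell$ with $\ell\neq N$ \cite[Corollary 2.10]{LMP}. For an eigenform $f$, write $\lambda_f\colon\TT\to\overline{\Q}_p$ for its system of eigenvalues.

\begin{theorem}[Lang--M\"uller--Palvannan]\label{thm:LMP}
The ring $\TT$ is a $\Z_p[\Delta]^+$-algebra with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is free of rank $r$, and $T_\ell\mapsto T_\ell$ induces $\TT/Y\TT\cong\TT(N)$.
\item There is a homomorphism $\phi\colon\TT\to\Z_p[\Delta]$ with $\phi(T_\ell)=[\ell^u]+\ell[\ell^{-u}]$ and $\phi(Y)=[\delta^u]+[\delta^{-u}]-2$.
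\item There is an element $H\in\TT$ that kills all cusp forms and for which $\phi(H)$ is the image $\Theta\in\Z_p[\Delta]$ of $\zeta+\frac N{12}\sum_{d=1}^{N-1}[d]$.
\item For $f\in\mathcal F_t$, we have $\lambda_f(Y)=\omega+\omega^{-1}-2$ with $\omega$ a root of unity of order $p^t$. Each such value occurs for exactly $r-2$ forms in $\mathcal F_t$.
\end{enumerate}
\end{theorem}

In \cite{LMP}, part (i) is Theorem 3.8 and Corollary 3.9, which rest on \cite{LPW}. Part (ii) is in \S4.1, part (iii) is Corollary 4.11, and part (iv) is Proposition 3.12. Note that $\Theta$ has augmentation $(N^2-1)/12$, and that $\chi(\Theta)=L(-1,\chi)$ for every nontrivial character $\chi$ of $\Delta$.

Fix a lift $\tilde x\in\TT$ of the generator $x$ from \S\ref{subsec:proofA}. By (i) and Nakayama's lemma, we can write uniquely
\[
H=\sum_{i=0}^{r-1}\ \sum_{j=0}^{(p^s-1)/2}c_{i,j}\,\tilde x^iY^j,\qquad c_{i,j}\in\Z_p.
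\]
This defines $c_{1,1}$. We write $H(X,Y)$ for the polynomial $\sum c_{i,j}X^iY^j$.

\subsection{Leading terms}\label{subsec:locate}
Put $Z=[\delta]-1$, so that $\F_p[\Delta]=\F_p[Z]/(Z^{p^s})$.

\begin{lemma}\label{lem:leading}
For $0\leq i\leq r-1$ we have $c_{i,0}\equiv\tb_i\bmod p$. In $\F_p[\Delta]$ we have
\[
\phi(\tilde x)\equiv Z\bmod Z^2,\quad\phi(Y)\equiv\tfrac14Z^2\bmod Z^3,\quad\Theta\equiv b_1Z+b_2Z^2+b_3Z^3\bmod Z^4.
\]
\end{lemma}

\begin{proof}
The image of $H$ in $\TT(N)$ is $H(x,0)$. It vanishes in $\TT^0(N)$, because a cuspidal eigenform $f$ for $\TT^0(N)$ gives the cuspidal eigenform $f(\tau)-f(N\tau)$ for $\TT$, with the same eigenvalues away from $N$. So $H(X,0)$ is a scalar multiple of $P(X)$. Composing $\phi$ with the augmentation gives the system of eigenvalues of $E$, whence $H(0,0)=(N^2-1)/12$. Therefore $H(X,0)=\kappa P(X)$, and the first assertion follows from \eqref{eq:factorization}.

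We have $\phi(Y)=[\delta^{-u}]([\delta^u]-1)^2\equiv u^2Z^2\bmod Z^3$, and $u^2\equiv\frac14\bmod p$. Next,
\[
\phi(\eta_{\ell_0})\equiv(1-\ell_0)u\log(\ell_0)Z=\tfrac{\ell_0-1}2\log(\ell_0)Z\bmod Z^2.
\]
If $\tilde\xi\in\TT$ lifts $\xi_{\ell_0}$, then $\eta_{\ell_0}\equiv\tilde\xi\tilde x\bmod Y\TT$. By Corollary~\ref{cor:xi}, $\phi(\tilde\xi)$ is congruent modulo $Z$ to the unit $\frac{\ell_0-1}2\log\ell_0$. Hence $\phi(\tilde x)\equiv Z\bmod Z^2$. Finally, $b_0=(N-1)/12$ is divisible by $p$, and the image of $\sum_d[d]$ in $\F_p[\Delta]$ is a multiple of $Z^{p^s-1}$. As $p^s-1\geq4$, this gives the formula for $\Theta$.
\end{proof}

Fix $1\leq t\leq s$ and a character $\chi$ of $\Delta$ of order $p^t$. Put $\pi=\chi(\phi(Y))$ and $R=\Z_p[\pi]$. Then $R$ is a discrete valuation ring with uniformizer $\pi$, and it is totally ramified of degree $\frac12(p-1)p^{t-1}\geq2$ over $\Z_p$. In particular, $p\in\pi^2R$. Define
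\[
G(X)\coloneqq\prod_{f\in\mathcal F_t,\ \lambda_f(Y)=\pi}\bigl(X-\lambda_f(\tilde x)\bigr).
\]

\begin{lemma}\label{lem:G}
The polynomial $G$ lies in $R[X]$ and is distinguished of degree $r-2$. Its monic irreducible factors correspond bijectively to the Galois orbits in $\mathcal F_t$. There are $a\in R^\times$ and $b\in\pi R$ such that
\begin{equation}\label{eq:HG}
H(X,\pi)=(aX+b)\,G(X).
\end{equation}
\end{lemma}

\begin{proof}
The degree is given by Theorem~\ref{thm:LMP}(iv). Since $\tilde x$ and $Y$ generate $\TT$, the roots of $G$ are distinct. They are integral, and they are permuted by the Galois group over $\Q_p(\pi)$, so $G\in R[X]$. The Galois group over $\Q_p$ permutes the possible values of $\lambda_f(Y)$ transitively. Its orbits in $\mathcal F_t$ therefore correspond to the orbits over $\Q_p(\pi)$ of the roots of $G$.

Each root of $G$ is a root of $H(X,\pi)$, because $H$ kills cusp forms. So $G$ divides $H(X,\pi)$ in $R[X]$. The latter polynomial has degree at most $r-1$ and is congruent to $\kappa X^{r-1}$ modulo $\pi$. The remaining assertions follow.
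\end{proof}

\subsection{Spoiler coefficients and Galois orbits}\label{subsec:deduce}

\begin{proof}[Proof of Theorem~\ref{thmA:comparison}]
We expand $\Theta=\sum c_{i,j}\phi(\tilde x)^i\phi(Y)^j$ in $\F_p[\Delta]$ using Lemma~\ref{lem:leading}. Recall that $p\mid c_{i,0}$ for $i<r-1$. The coefficient of $Z$ gives $b_1\equiv c_{1,0}\equiv\tb_1$.

Suppose that $r\geq3$. Then $G(0)\in\pi R$, so $H(0,\pi)=bG(0)\in\pi^2R$. On the other hand, $H(0,\pi)\equiv c_{0,1}\pi\bmod\pi^2$. Hence $p\mid c_{0,1}$, and the coefficient of $Z^2$ gives $b_2\equiv c_{2,0}\equiv\tb_2$.

If $r\geq4$, then $p$ divides $c_{0,0}$, $c_{1,0}$, $c_{2,0}$ and $c_{0,1}$. The coefficient of $Z^3$ gives
\[
b_3\equiv c_{3,0}+\tfrac14c_{1,1}\equiv\tb_3+\tfrac14c_{1,1}\bmod p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA:orbit}]
Since $\deg G=r-2\geq2$, we have $G'(0)\in\pi R$. Comparing coefficients of $X$ in \eqref{eq:HG} gives
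\[
c_{1,1}\pi\equiv aG(0)\bmod\pi^2.
\]
By Theorem~\ref{thmA:comparison}, condition (i) therefore holds if and only if $G$ is an Eisenstein polynomial.

By Lemma~\ref{lem:G}, the set $\mathcal F_t$ is a single orbit if and only if $G$ is irreducible. In that case the ring $\lambda_f(\TT)$ generated by the eigenvalues of any $f\in\mathcal F_t$ is isomorphic to $R[X]/(G)$. This local ring is integrally closed if and only if it is regular, that is, if and only if $G\notin(\pi,X)^2$. For a distinguished polynomial of degree at least $2$, this means that $G(0)\notin\pi^2R$. Eisenstein polynomials are irreducible, so (ii) also holds if and only if $G$ is Eisenstein. When it is, $\Q_p(f)$ is totally ramified of degree $r-2$ over $\Q_p(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA:allorbits}]
By Lemma~\ref{lem:G}, we have $n\leq r-2$, and $H(X,\pi)$ is a product of $n+1$ elements of the ideal $(\pi,X)$. So for $i\leq n$, its coefficient of $X^i$ lies in $\pi^{n+1-i}R$. We have
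\[
L(-1,\chi)=\chi(\Theta)=H\bigl(\chi(\phi(\tilde x)),\pi\bigr).
\]
Here $\val(\pi)=2$, and $\chi(\phi(\tilde x))\equiv\varpi\bmod\varpi^2$ by Lemma~\ref{lem:leading}. The term of degree $i\leq n$ has valuation at least $2(n+1-i)+i\geq n+2$. The terms of degree $i\geq n+2$ also have valuation at least $n+2$. The term of degree $n+1$ is congruent to $c_{n+1,0}\varpi^{n+1}$, and hence to $\tb_{n+1}\varpi^{n+1}$, modulo $\varpi^{n+2}$. This proves the congruence.

Both $r-1$ and $\val L(-1,\chi)$ are thus at least $n+1$. Each of them equals $n+1$ exactly when $p\nmid\tb_{n+1}$. If they differ, then both are at least $n+2$.
\end{proof}

\end{document}
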